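\documentclass[12pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{The exact minimum of a sum of many dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_1,\ldots,\lambda_k$ be coprime nonzero integers and let $S=|\lambda_1|+\ldots+|\lambda_k|$. We determine the minimum of $|\lambda_1\cdot A+\ldots+\lambda_k\cdot A|$ over sets $A$ of $n$ integers, for every $n\geq \exp(c\log^2 S)$, where $c$ is absolute. It equals $Sn-K_n$, where $K_n\leq S^4/16$ is periodic in $n$. We evaluate $\max_n K_n$ in closed form when $k=2$, when some $\lambda_i=\pm1$, and when every $k-1$ of the $\lambda_i$ are coprime.
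\end{abstract}

\section{Introduction}

For sets of integers $A,B$ and an integer $d$, we write
$$A+B=\{a+b: a\in A,\ b\in B\},\qquad d\cdot A=\{da:a\in A\}.$$
Throughout, $k\geq2$ and $\lambda_1,\ldots,\lambda_k$ are nonzero integers with greatest common divisor $1$. For finite $A\subset\Z$ we put
$$S=|\lambda_1|+\ldots+|\lambda_k|,\qquad \Lambda(A)=\lambda_1\cdot A+\ldots+\lambda_k\cdot A,\qquad \delta(A)=S|A|-|\Lambda(A)|.$$
Shakan \cite{Sh} proved that $\delta(A)\leq \frac13\binom{k+1}{2}|\lambda_1\cdots\lambda_k|^{(k-1)S^2+k-1}$. We find the largest value of $\delta(A)$ for each large size of $A$.

As in \cite{Sh}, let $g_i$ be the greatest common divisor of the $\lambda_j$ with $j\neq i$. The $g_i$ are pairwise coprime, and we set $G=g_1\cdots g_k$. A \emph{product set} is a nonempty $U\subset\Z/G\Z$ which has the form $U_1\times\ldots\times U_k$, with $U_i\subset\Z/g_i\Z$, under the Chinese remainder theorem. Given a product set $U$ and integers $s_e\equiv t_e\equiv e \pmod G$ for $e\in U$, let
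\begin{equation}\label{model}
A(s,t,N)=\bigcup_{e\in U}\{s_e,\ s_e+G,\ \ldots,\ t_e+GN\}.
\end{equation}
Let $\mathcal F$ be the finite family of these sets with $0\leq s_e,t_e\leq S^6$ and $N=2S^6$. Let $K$ be the maximum of $\delta$ on $\mathcal F$, and let $K_n$ be its maximum on those members whose size is congruent to $n$ modulo their own $|U|$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $c$ such that, for every $n\geq\exp(c\log^2S)$,
$$\min_{A\subset\Z,\ |A|=n}|\lambda_1\cdot A+\ldots+\lambda_k\cdot A|=Sn-K_n .$$
Moreover $K_n\leq K\leq S^4/16$. In particular, the inequality $|\Lambda(A)|\geq S|A|-K$ holds in this range, with equality for arbitrarily large sets, and every finite $A\subset\Z$ satisfies
$$|\Lambda(A)|\geq S|A|-\exp(O(\log^2S)).$$
\end{thm}

All implied constants in this paper are absolute, so none depends on $k$. The constant $K$ can often be written down. Let $\Sigma$ be the set of combinations of $|\lambda_1|,\ldots,|\lambda_k|$ with nonnegative integer coefficients, and let $\gamma$ be the number of positive integers outside $\Sigma$.

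\begin{thm}\label{explicit}
\begin{itemize}
\item[(i)] If every $k-1$ of the $\lambda_i$ are coprime, then $K_n=K=S-1+2\gamma$, and arithmetic progressions are extremal.
\item[(ii)] If $\lambda_1=\pm1$ and $g=(\lambda_2,\ldots,\lambda_k)$, then $K=\frac{S-1}{g}\left\lfloor\frac{(g+1)^2}{4}\right\rfloor$.
\item[(iii)] If $k=2$, $|\lambda_1|=p$ and $|\lambda_2|=q$, then
$$K=\max_{1\leq a\leq q,\ 1\leq b\leq p}ab\,(pq+p+q-pa-qb).$$
\end{itemize}
\end{thm}

Thus the sharp bounds for large $A$ include $|2\cdot A+3\cdot A+5\cdot A|\geq10|A|-11$ and $|3\cdot A+4\cdot A|\geq7|A|-20$. For $q=p+1$, part (iii) gives $K\sim S^4/432$, so the exponent $4$ in Theorem \ref{main} is best possible.

The order $\log^2S$ is also best possible for each fixed $k$, both in the range of $n$ and in the last inequality of Theorem \ref{main}. This follows from an example of Ruzsa, given for $k=2$ in \cite{Ba}. Take the coefficients $1,\ldots,1,q$, let $a=\lfloor\sqrt q\rfloor$, let $d$ be maximal with $k^d\leq\sqrt q$, and let $A=\{\sum_{j<d}a_jq^j:0\leq a_j<a\}$. Then $|\Lambda(A)|\leq(ka)^da\leq q|A|$, so
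$$\delta(A)\geq|A|=\exp\Big((1+o(1))\frac{\log^2q}{4\log k}\Big)\qquad(q\to\infty).$$

Bukh \cite{Bu} showed that $\delta(A)\leq o(|A|)$. Constant error terms for particular pairs of coefficients were obtained in \cite{Ci,Si,Du,Ha,Lj}, for all pairs by Balog and Shakan \cite{Ba}, and for all $k$ in \cite{Sh}. Yan \cite{Ya} recently extended the theorem of \cite{Sh} to linear transformations, with an unspecified constant. The exact results that we know of concern $A+q\cdot A$. There the value $K=\lfloor(q+1)^2/4\rfloor$ was conjectured in \cite{Si}, and was established for primes in \cite{Ci} and for prime powers and products of two primes in \cite{Du}. Balog and Shakan remark that their theorem and the methods of \cite{Ci} give it for all $q$ once $|A|\geq(q-1)^2q^{q^2-q+1}$. They also raise the problem of the true size of the additive constant, and suggest that it may be smaller for large sets.

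We deduce Theorem \ref{main} from an inverse theorem. Call $A$ \emph{reduced} if it lies in no residue class to a modulus greater than $1$. An affine change of variable, which preserves $\delta(A)$, makes any set with at least two elements reduced.

\begin{thm}\label{inverse}
Let $A$ be reduced, with $\delta(A)\geq0$ and $|A|\geq\exp(c\log^2S)$. Then the set $U$ of residues of $A$ mod $G$ is a product set, and $A$ contains all but $S^{O(1)}$ of the integers in $[\min A,\max A]$ whose residue lies in $U$.
\end{thm}

The decomposition modulo the $g_i$ and the use of fully distributed sets come from \cite{Ba,Sh}. We replace the inductions of those papers by an entropy argument, which relies on the work of Green, Manners and Tao \cite{Gr}. Lemma \ref{count} averages a sumset bound over residue classes, as is done in a limiting form in \cite{Ya}.

We do not determine the best value of $c$. Also, outside the cases of Theorem \ref{explicit} we know $K$ only as a finite maximum, whose terms are given by \eqref{formula} below.

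\begin{ques}
Is there a simpler description of $K$ when $k\geq3$, $G>1$ and no $\lambda_i$ is $\pm1$?
\end{ques}

\section{Proof of Theorem \ref{inverse}}

Logarithms are natural and $\ell$ denotes a prime. Note that $(\lambda_i,g_i)=1$ and $G/g_i\mid\lambda_i$, so that $G\leq|\lambda_1\lambda_2|\leq S^2/4$. We call a set \emph{full} if it meets every residue class mod $r$ for every $r\leq S^2$.

Let $d_j=(\lambda_1,\ldots,\lambda_j)>0$ and $p_j=|\lambda_j|/d_j$, and for $j\geq2$ let $q_j=d_{j-1}/d_j$, which is coprime to $p_j$. Given finite nonempty $B_1,\ldots,B_k\subset\Z$, put $T_j=\sum_{i\leq j}(\lambda_i/d_j)\cdot B_i$. For $j\geq2$, let $a_j$ be the number of classes mod $q_j$ met by $B_j$, and $b_j$ the number of classes mod $p_j$ met by $T_{j-1}$. Put $b_1=1$ and $c_j=b_ja_{j+1}\cdots a_k$, so that $c_j\leq p_jd_j=|\lambda_j|$.

\begin{lem}\label{chain}
We have $|T_j|\geq a_j|T_{j-1}|+b_j|B_j|-a_jb_j$ for $j\geq 2$, and
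$$|\lambda_1\cdot B_1+\ldots+\lambda_k\cdot B_k|\geq c_1|B_1|+\ldots+c_k|B_k|-S^2.$$
If all the $B_i$ are full, then $a_j=q_j$, $b_j=p_j$ and $c_j=|\lambda_j|$.
\end{lem}

\begin{proof}
Split $T_{j-1}$ into classes mod $p_j$ and $B_j$ into classes mod $q_j$. This splits $T_j=q_j\cdot T_{j-1}\pm p_j\cdot B_j$ into $a_jb_j$ disjoint sumsets, and we apply $|X+Y|\geq|X|+|Y|-1$ to each. Iterating gives the second inequality, with error $\sum_{j\geq2}a_jc_j\leq S^2$. The last claim holds because the coefficients of $T_{j-1}$ are coprime.
\end{proof}

We quote three results. Write $H$ for Shannon entropy and $I$ for mutual information. For random variables $Y,Y'$ on an abelian group, $\dist(Y,Y')$ denotes $H(Y-Y')-\frac12H(Y)-\frac12H(Y')$, computed with independent copies. It is nonnegative and satisfies the triangle inequality. For $Y$ on $\Z/r\Z$ put $\df(Y)=\log r-H(Y)$.

\begin{itemize}
\item[(A)] \cite[Proposition 1.3]{Gr} There is an absolute $\eps_0>0$ such that if $\dist(Y,Y')\leq\eps_0$, then $\dist(Y',Y_{\mathcal H})\leq12\dist(Y,Y')$, where $Y_{\mathcal H}$ is uniform on some finite subgroup $\mathcal H$.
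\item[(B)] If $Y,Y'$ are independent on $\Z/r\Z$, then $\df(Y+Y')\leq\sqrt{2\df(Y')}\,\df(Y)$. Indeed, by \cite{Co} a Markov kernel multiplies relative entropy by at most the largest total variation distance between two of its rows. For the kernel that adds $Y'$, this distance is at most $\sqrt{2\df(Y')}$ by Pinsker's inequality.
\item[(C)] (The $3k-4$ theorem \cite{LS,St}.) If finite $X,Y\subset\Z$ satisfy $|X+Y|\leq|X|+|Y|-1+r$ with $r\leq\min(|X|,|Y|)-3$, then they lie in arithmetic progressions with the same difference, of lengths at most $|X|+r$ and $|Y|+r$.
\end{itemize}

Let $A$ have $n$ elements and $\delta(A)\geq0$. Let $X,X_1,\ldots,X_k$ be independent and uniform on $A$, and let $Z=\sum\lambda_iX_i$. For positive integers $m,r$ define
\begin{align*}
h(m)&=H(X\bmod m), & \eps(m,r)&=\log r-h(mr)+h(m),\\
\Gamma(m)&=H(Z\bmod m)-h(m), & \Delta(m)&=H(X_1-X_2\bmod m)-h(m),
\end{align*}
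and $\Theta(m)=\Gamma(m)+\log(Sn/|\Lambda(A)|)$. The \emph{fibres} mod $m$ are the sets $\{y:u+my\in A\}$ with $0\leq u<m$. Conditioned on $X\bmod m=u$, the variable $(X-u)/m$ is uniform on the fibre over $u$, and $\eps(m,r)$ is the expected value of $\df$ for its residue mod $r$. We have $\eps\geq0$ and $\eps(m,rs)=\eps(m,r)+\eps(mr,s)$. Hence $\eps(m',r')\leq\eps(m,r)$ whenever $m\mid m'$ and $m'r'\mid mr$.

\begin{lem}\label{mono}
If $\kappa_1,\ldots,\kappa_j$ are coprime integers and $W=\sum\kappa_iX_i$, then
$$H(W\bmod mr\mid X_1\bmod m,\ldots,X_j\bmod m)\geq h(mr)-h(m).$$
\end{lem}

\begin{proof}
Pass from $m$ to $mr$ one prime at a time and use the chain rule. At the step from $m'$ to $m'\ell$, choose $i$ with $\ell\nmid\kappa_i$, and condition on $X_i\bmod m'$ and on all the other $X_l$. This determines everything exposed so far, and then $W\bmod m'\ell$ and $X_i\bmod m'\ell$ determine each other. So the step contributes at least $h(m'\ell)-h(m')$.
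\end{proof}

It follows that $\Gamma$, $\Theta$ and $\Delta$ do not decrease when $m$ is replaced by a multiple. Ruzsa's triangle inequality gives $n|A-A|\leq|\lambda_1\cdot A+\lambda_2\cdot A|^2\leq S^2n^2$. Comparing $m$ with $1$ and with a large multiple of $m$, we obtain
\begin{equation}\label{ranges}
0\leq\Gamma(m)\leq\Theta(m)\leq\log S,\qquad0\leq\Delta(m)\leq2\log S.
\end{equation}

\begin{lem}\label{count}
If $n\geq S^{10}$ and $h(m)\leq\frac1{10}\log n$, then
$$\Theta(m)\leq\rho\log S+S^2n^{-1/10},\qquad\text{where }\rho=\max_{2\leq r\leq S}\frac{\eps(m,r)}{\log r}.$$
\end{lem}

\begin{proof}
Let $B_i$ be the fibre over $X_i\bmod m$, and use the notation of Lemma \ref{chain} for these random sets. Then $\E\log|B_i|=\log n-h(m)$. The class of $Z$ mod $m$ contains at least $|T_k|$ elements of $\Lambda(A)$, so Jensen's inequality gives $\log|\Lambda(A)|\geq H(Z\bmod m)+\E\log|T_k|$. With $w_i=|\lambda_i|/S$, this says that
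$$\Theta(m)\leq-\E R,\qquad R=\log|T_k|-\log S-\sum_iw_i\log|B_i|.$$
Put $L=\sum_jw_j\log(|\lambda_j|/c_j)\geq0$. Lemma \ref{chain} and the concavity of the logarithm give $\log(|T_k|+S^2)\geq\sum_jw_j\log(c_j|B_j|/w_j)$. Therefore
\begin{equation}\label{R}
R\geq-L-S^2/|T_k|.
\end{equation}
The entropy of a random variable is at most the logarithm of the size of its support. Thus $\E\log a_j\geq\log q_j-\eps(m,q_j)$, and Lemma \ref{mono} gives $\E\log b_j\geq\log p_j-\eps(m,p_j)$. Hence $\E\log c_j\geq(1-\rho)\log|\lambda_j|$ and $\E L\leq\rho\log S$.

It remains to deal with small fibres. Note that $|T_k|\geq\max_i|B_i|$, and fix $i$ with $w_i\leq1/2$. Let $\mathcal E_0$ be the event that every $|B_j|\leq n^{1/10}$. Let $\mathcal E_1$ be the event that $|B_i|\geq n^{1/2}$ and $|B_j|\leq n^{1/10}$ for all $j\neq i$. Markov's inequality for $\log(n/|B_i|)$ gives $\PP(|B_i|\geq n^{1/2})\geq4/5$, so $\PP(\mathcal E_1)\geq\PP(\mathcal E_0)$ by independence. On $\mathcal E_0$ we have $R\geq-\log S$, and on $\mathcal E_1$ we have $R\geq\frac15\log n-\log S\geq\log S$. These two events therefore make a nonnegative total contribution to $\E R$. Elsewhere \eqref{R} gives $R\geq-L-S^2n^{-1/10}$.
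\end{proof}

\begin{lem}\label{smooth}
If $\eps(m,Gr)\leq1/8$, then $\Theta(Gmr)\geq\Theta(Gm)+\frac12\eps(Gm,r)$.
\end{lem}

\begin{proof}
It suffices to show that $\Gamma(m'\ell)-\Gamma(m')\geq\frac12\eps(m',\ell)$ whenever $Gm\mid m'$ and $m'\ell\mid Gmr$. Choose $i$ with $\ell\nmid\lambda_i$, let $\ell^v\,\|\,g_i$, and choose $j\neq i$ with $\ell^v\,\|\,\lambda_j$. Condition on $X_i\bmod m'$, on $X_j\bmod m'/\ell^v$ and on the remaining $X_l$. Then
$$Z=z+m'(\lambda_iY+\lambda_j\ell^{-v}Y'),$$
where $z$ is fixed, and $Y,Y'$ are independent and uniform on fibres mod $m'$ and mod $m'/\ell^v$. These two fibres are selected independently. The expected values of $\df(Y\bmod\ell)$ and $\df(Y'\bmod\ell)$ are $\eps(m',\ell)$ and $\eps(m'/\ell^v,\ell)$, and the latter is at most $\eps(m,Gr)\leq1/8$. Both coefficients are units mod $\ell$, so (B) and Jensen's inequality give
$$H(Z\bmod m'\ell\mid Z\bmod m')\geq\log\ell-\tfrac12\eps(m',\ell)=h(m'\ell)-h(m')+\tfrac12\eps(m',\ell).\qedhere$$
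\end{proof}

\begin{lem}\label{rough}
There is an absolute $C_0$ such that if $\eps(m,r)>1/8$, then some divisor $r'>1$ of $r$ satisfies
$$h(mr')-h(m)\leq C_0(\Delta(mr')-\Delta(m))\log r.$$
\end{lem}

\begin{proof}
Let $\beta_0=\min(\eps_0,10^{-3})$ and $\beta(r')=\Delta(mr')-\Delta(m)$. If $\beta(r)\geq\beta_0$, take $r'=r$. Otherwise $\beta(r')<\beta_0$ for all $r'\mid r$. Fix such an $r'$, and let $Y_u$ be the residue mod $r'$ of a uniform element of the fibre over $u$. Conditioning on $u=X_1\bmod m$ and $u'=X_2\bmod m$ shows that $\E\dist(Y_u,Y_{u'})\leq\beta(r')$. Fix $u'$ for which this holds on average over $u$. By (A) and the triangle inequality, some subgroup $\mathcal H=s\Z/r'\Z$ satisfies $\E\dist(Y_u,Y_{\mathcal H})\leq13\beta(r')$. Since $2\dist(Y,Y_{\mathcal H})=2H(Y\bmod s)+\log(r'/s)-H(Y)$, this reads
\begin{equation}\label{subgroup}
h(ms)-h(m)+\eps(ms,r'/s)\leq26\beta(r')<0.03.
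\end{equation}
For $r'=r$ the hypothesis forces $s>1$. A prime $\ell\mid s$ then has $h(m\ell)-h(m)<0.03$, and so $\eps(m,\ell)>0.03$. Now apply \eqref{subgroup} with $r'=\ell$. Again $s=1$ is impossible, so $h(m\ell)-h(m)\leq26\beta(\ell)$.
\end{proof}

Here is the idea of the next proposition. Starting from a modulus at which $\Theta$ is not tiny, we repeatedly enlarge the modulus. Either $\Theta$ grows geometrically, by Lemmas \ref{count} and \ref{smooth}, or $\Delta$ grows, by Lemma \ref{rough}. Both quantities are bounded, so the whole process exposes only $O(\log^2S)$ of the entropy of $X$. But it must eventually expose all of it.

\begin{prop}\label{mainprop}
There is an absolute $c_0$ such that if $\delta(A)\geq0$ and $n\geq\exp(c_0\log^2S)$, then $\Theta(m)\leq\eta:=S^{-48}$ for all $m\leq S^4$.
\end{prop}

\begin{proof}
Suppose that $\Theta(m_0)>\eta$ with $m_0\leq S^4$. Let $C=\max(5,3C_0)$, and for multiples $m$ of $m_0$ put
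$$\Pi(m)=h(m)-C\big(\Delta(m)+\log\Theta(Gm)\big)\log S.$$
Assume that $\Pi(m)\leq\Pi(m_0)$. By \eqref{ranges} we have $h(m)=O(\log^2S)$. So for large $c_0$ we have $h(Gm)\leq\frac1{10}\log n$, and also $S^2n^{-1/10}\leq\eta/2\leq\Theta(Gm)/2$. Lemma \ref{count} supplies $2\leq r\leq S$ with
$$\eps(Gm,r)\geq\Theta(Gm)\frac{\log r}{2\log S}.$$
If $\eps(m,Gr)\leq1/8$, then Lemma \ref{smooth} gives
$$\log\Theta(Gmr)-\log\Theta(Gm)\geq\log\Big(1+\frac{\log r}{4\log S}\Big)\geq\frac{\log r}{5\log S}.$$
As $h(mr)-h(m)\leq\log r$, we get $\Pi(mr)\leq\Pi(m)$. If $\eps(m,Gr)>1/8$, then Lemma \ref{rough} and $Gr\leq S^3$ give $r'>1$ with $\Pi(mr')\leq\Pi(m)$.

Iterating, we find arbitrarily large $m$ with $h(m)\leq\frac1{10}\log n$. This is absurd, since $h(m)=\log n$ for $m>\max A-\min A$.
\end{proof}

For the rest of this section, $A$ satisfies the hypotheses of Theorem \ref{inverse} with $c$ large.

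\begin{lem}\label{equi}
For all $r\leq S^2$ and $x\in\Z$,
$$\big|\PP(X\equiv x\bmod Gr)-\tfrac1r\PP(X\equiv x\bmod G)\big|\leq S^{-14}.$$
\end{lem}

\begin{proof}
First let $A_0$ be the part of $A$ in some class mod $\ell$, and suppose that $|A_0|\geq n/2$. Proposition \ref{mainprop}, applied to $A_0$ with $m=1$ if $\delta(A_0)\geq0$, shows that $|\Lambda(A_0)|\geq(S-\frac12)|A_0|$. Take $a\in A\setminus A_0$ and $i$ with $\ell\nmid\lambda_i$. The set $\lambda_ia+\sum_{j\neq i}\lambda_j\cdot A_0$ is disjoint from $\Lambda(A_0)$, so $Sn\geq(S+\frac12)|A_0|$. Hence $\PP(X_1\not\equiv X_2\bmod m)\geq1/(3S)$ for all $m\geq2$. Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\widehat X(\theta)=\E\,\mathbf e(\theta X)$. For $\theta$ with denominator $2\leq m\leq S^4$ we deduce that
\begin{equation}\label{gap}
1-|\widehat X(\theta)|^2=\E\big(1-\cos2\pi\theta(X_1-X_2)\big)\geq\frac{8}{3Sm^2}\geq2S^{-9}.
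\end{equation}

By Fourier inversion, it is enough to prove $|\widehat X(\theta)|\leq S^{-14}$ when $\theta$ has denominator $m\leq S^4$ and $G\theta\notin\Z$. We use the following form of Pinsker's inequality: if $|f|,|f'|\leq1$, then $|\E f(Y)f'(Y')-\E f(Y)\,\E f'(Y')|\leq\sqrt{2I(Y;Y')}$.

Suppose first that $(m,\lambda_i)=1$ for some $i$, and let $W=Z-\lambda_iX_i$. Then $I(Z\bmod m;W\bmod m)=\Gamma(m)\leq\eta$. Testing against $\mathbf e(\theta Z)$ and $\mathbf e(-\theta W)$ gives
$$|\widehat X(\lambda_i\theta)|\,(1-|\widehat W(\theta)|^2)\leq\sqrt{2\eta}.$$
As $g_i\theta\notin\Z$, some $j\neq i$ has $\lambda_j\theta\notin\Z$, and $|\widehat W(\theta)|\leq|\widehat X(\lambda_j\theta)|$. Multiplication by $\lambda_i$ permutes the fractions with denominator $m$ modulo $1$. So \eqref{gap} gives $|\widehat X(\theta)|\leq S^9\sqrt{\eta/2}$ in this case.

In general, choose $\ell$ dividing the denominator of $G\theta$, and $i$ with $\ell\nmid\lambda_i$. Write $m=m_1m_2$, where $(m_1,\lambda_i)=1$ and every prime factor of $m_2$ divides $\lambda_i$. For $s\mid m_2$ let $s'=s/(s,\lambda_i)$. The variables $X_i\bmod s'$ and $X_j$ $(j\neq i)$ determine $Z\bmod s$, and so
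$$\eta\geq\Gamma(m_1s)-\Gamma(s)\geq H(X\bmod m_1\mid X\bmod s')-H(X\bmod m_1\mid X\bmod s).$$
Starting at $s=m_2$, we reach $s=1$ in at most $S^4$ steps. Thus $I(X\bmod m_1;X\bmod m_2)\leq S^4\eta$. Write $\theta=\theta_1+\theta_2$ with denominators $m_1$ and $m_2$. Then $G\theta_1\notin\Z$, so
$$|\widehat X(\theta)|\leq|\widehat X(\theta_1)|+\sqrt{2S^4\eta}\leq S^{10}\sqrt\eta=S^{-14}.\qedhere$$
\end{proof}

For $e\in\Z/G\Z$, let $P_e$ be the part of $A$ in the class $e$. Let $\Lambda_e$ be the part of $\Lambda(A)$ in the class $(\lambda_1+\ldots+\lambda_k)e$. The sum of the $\lambda_i$ is coprime to $G$, so the $\Lambda_e$ partition $\Lambda(A)$. Reducing modulo each $g_i$ gives the decomposition used in \cite{Sh}:
\begin{equation}\label{cells}
\Lambda_e=\sum_{i=1}^k\lambda_i\cdot\{a\in A:a\equiv e\bmod g_i\}\supset\Lambda(P_e).
\end{equation}
Let $U_i$ be the set of residues of $A$ mod $g_i$, and let $U=U_1\times\ldots\times U_k$. Two elements of $U$ are \emph{adjacent} if they differ in one coordinate.

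\begin{lem}\label{big}
Every $e\in U$ satisfies $|P_e|\geq S^{-2}n$. Moreover, $|\Lambda_e|\leq S|P_e|+S^4/4$ and $|\Lambda_e\setminus\Lambda(P_e)|\leq S^4$.
\end{lem}

\begin{proof}
If $|P_e|\geq S^{-10}n$, then the corresponding fibre mod $G$ is full by Lemma \ref{equi}, and Lemma \ref{chain} gives $|\Lambda(P_e)|\geq S|P_e|-S^2$. So $|\Lambda_e|-S|P_e|\geq-S^{-9}n$ for every $e$, whatever the size of $P_e$. These $G$ numbers have sum $-\delta(A)\leq0$, so each is at most $S^{-7}n/4$.

Suppose that $|P_{e'}|\geq S^{-2}n$, and that $e\in U$ differs from $e'$ only in coordinate $i$. By \eqref{cells}, $\Lambda_e$ contains a translate of $\sum_{j\neq i}\lambda_j\cdot P_{e'}$. Hence $S|P_e|\geq|P_{e'}|-S^{-7}n$, and the fibre over $e$ is full. Applying Lemma \ref{chain} to $\lambda_i\cdot P_e+\sum_{j\neq i}\lambda_j\cdot P_{e'}\subset\Lambda_e$ now gives
$$|\lambda_i||P_e|+(S-|\lambda_i|)|P_{e'}|-S^2\leq S|P_e|+S^{-7}n/4,$$
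whence $|P_e|\geq|P_{e'}|-S^{-7}n$. The largest $P_e$ has at least $n/G\geq4S^{-2}n$ elements, and every element of $U$ is reached from it in at most $k\leq S$ steps. This proves the first claim.

Consequently $|\Lambda(P_e)|\geq S|P_e|-S^2$ for every $e$. The other claims follow on summing over $e$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
By Lemma \ref{big}, $U$ is the set of residues of $A$ mod $G$. Fix $e\in U$, let $B$ be the fibre over $e$, and apply Lemma \ref{chain} with every $B_i=B$. Put $p=p_2$ and $q=q_2$. Since $B$ is full,
$$d_2|T_2|+\sum_{j\geq3}|\lambda_j||B|-S^2\leq|\Lambda(B)|\leq S|B|+S^4/4,$$
so $|T_2|\leq(p+q)|B|+S^4/4+S^2$. Now $T_2$ is the disjoint union of the $pq$ sumsets $\pm q\cdot B'\pm p\cdot B''$, where $B'$ is a class of $B$ mod $p$ and $B''$ is a class of $B$ mod $q$. Each of these therefore has at most $|B'|+|B''|-1+S^4$ elements. By Lemma \ref{equi}, all the $B'$ and $B''$ have at least $S^{-4}n$ elements. So (C) shows that $B'$ and $B''$ lie in progressions of differences $pd$ and $qd$ respectively, and omit at most $S^4$ terms. Here $pd$ and $qd$ are the greatest common divisors of $B'-B'$ and $B''-B''$, so $d$ is the same for all pairs.

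As $B$ is full, every $B'$ meets every $B''$. Thus $B$ lies in one class mod $d$, and $d$ has no prime factor below $S^2$. Among the first $q(S^4+1)$ terms of the progression containing $B'$, there are $S^4+1$ in the class of $B''$ mod $q$, and one of these lies in $B$. Taking $B'$ to contain $\min B$, we get $\min B''\leq\min B+pqd(S^4+1)$ for each $B''$. The same argument applies to the maxima. Writing $d(e)$ for $d$, we conclude that $P_e$ lies in a progression of difference $Gd(e)$ and omits $S^{O(1)}$ terms.

Let $e,e'\in U$ differ only in coordinate $i$. Take $j\neq i$ and put $T=\sum_{l\neq j}\lambda_l\cdot P_e$. By \eqref{cells} and Lemma \ref{big},
\begin{equation}\label{few}
|(\lambda_j\cdot P_{e'}+T)\setminus(\lambda_j\cdot P_e+T)|\leq S^4.
\end{equation}
Since $|T|>S^4$, the set $\lambda_ja+T$ meets $\lambda_j\cdot P_e+T$ for each $a\in P_{e'}$. As $T$ lies in one class mod $d(e)$ and $(d(e),\lambda_j)=1$, so does $P_e\cup P_{e'}$. Because $(d(e),G)=1$, this gives $d(e)\mid d(e')$. By symmetry, and since $U$ is connected under adjacency, all the $d(e)$ are equal and $A$ lies in one class modulo their common value. As $A$ is reduced, this value is $1$.

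Finally, using the appropriate extreme element of $T$ in \eqref{few}, we see that at most $S^4$ elements of $P_{e'}$ exceed $\max P_e$. Hence $\max P_{e'}\leq\max P_e+S^{O(1)}$. So all the maxima of the $P_e$ are within $S^{O(1)}$ of each other, and likewise all the minima.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first compute $\delta$ for the sets \eqref{model}. Suppose that $T$ is a subset of a coset of $\Z$ in $\mathbb R$, is bounded below, and contains all large elements of the coset. Let $\iota(T)$ be $\min T$ plus the number of elements of the coset above $\min T$ that are missing from $T$. This quantity does not increase when $T$ is enlarged within its coset. If $T\subset\Z$ and $T+r\subset T$, then counting in each class mod $r$ gives
\begin{equation}\label{apery}
\iota(T)=(\text{the mean of the least elements of $T$ in the classes mod $r$})-\tfrac{r-1}2.
\end{equation}

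List the least elements of $\Sigma$ in the classes mod $|\lambda_1|$ in increasing order. No nonempty proper set of classes is closed under adding all the $|\lambda_i|$, so consecutive terms differ by at most $S-|\lambda_1|$. It follows that $\Sigma$ contains every integer $\geq S^2/4$, and by \eqref{apery} that
$$D:=S-1+2\gamma\leq|\lambda_1|(S-|\lambda_1|)\leq S^2/4.$$

For finite sets $V_1,\ldots,V_k$, each in a coset of $\Z$ and with means $\overline V_i$, define
$$\Phi(V_1,\ldots,V_k)=S-1+2\iota(V_1+\ldots+V_k+\Sigma)-2\sum_i\overline V_i.$$
Translating any one $V_i$ does not change $\Phi$. When every $V_i$ is translated to have minimum $0$, the sumset contains $\Sigma$, and so
\begin{equation}\label{crude}
\Phi\leq D-2\sum_i\overline V_i.
\end{equation}

Let $A=A(s,t,N)$, and write $P_e$ for its progressions. For $e\in U$, consider the progressions $(\lambda_i/G)\cdot P_{e'}$ with $e'\in U$ and $e'\equiv e\pmod{g_i}$. Let $V^-_{e,i}$ be the set of their minima and $V^+_{e,i}$ the set of the negatives of their maxima. After a translation, each of these two sets consists of $|U|/|U_i|$ multiples of $\lambda_ig_i/G$ which are distinct mod $\lambda_i$.

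\begin{lem}\label{ends}
If all $s_e,t_e$ lie in $[0,R]$ and $N\geq R+2S^2$, then
\begin{equation}\label{formula}
\delta(A(s,t,N))=\frac12\sum_{e\in U}\sum_{\pm}\Phi(V^\pm_{e,1},\ldots,V^\pm_{e,k}).
\end{equation}
This is independent of $N$ and is at most $GD$. If it is nonnegative, then any two of the $s_e$, and any two of the $t_e$, differ by at most $2G^2D$.
\end{lem}

\begin{proof}
Let $N_i\geq2S^2$ and $L=\sum|\lambda_i|N_i$. We claim that
$$\sum_i|\lambda_i|\cdot\{0,\ldots,N_i\}=\Sigma\cap(L-\Sigma).$$
The left side is contained in the right. Conversely, $\sum|\lambda_i|\cdot\{0,\ldots,S^2\}$ contains $\Sigma\cap[0,S^2]$, and hence all integers in $[S^2/4,S^2]$. The set $\sum|\lambda_i|\cdot\{0,\ldots,N_i-S^2\}$ runs from $0$ to $L-S^3\geq L/2$ in steps of at most $\max|\lambda_i|$. Adding the two, we obtain all of $\Sigma\cap[0,L/2]$. The claim follows by symmetry.

By \eqref{cells}, the set $G^{-1}\cdot\Lambda_e$ is therefore the union, over all choices of one progression for each $i$, of sets $(x+\Sigma)\cap(y-\Sigma)$. Every $y$ exceeds every $x$ by at least $S(N-R)\geq2S^3$. Hence this union is
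$$\Big(\sum_iV^-_{e,i}+\Sigma\Big)\cap\Big(-\sum_iV^+_{e,i}-\Sigma\Big),$$
and the gaps at its two ends do not overlap. Thus
$$|\Lambda_e|=1-\iota\Big(\sum_iV^-_{e,i}+\Sigma\Big)-\iota\Big(\sum_iV^+_{e,i}+\Sigma\Big).$$
Expressing the length of each progression through its endpoints gives $|\lambda_i||A|=\sum_{e\in U}(|\lambda_i|-\overline{V^-_{e,i}}-\overline{V^+_{e,i}})$. Since $U$ is a product set, $\Lambda_e$ is empty for $e\notin U$, and \eqref{formula} follows. Changing $N$ only translates the $V^\pm_{e,i}$, and \eqref{crude} gives the bound $GD$.

Suppose that $\delta\geq0$, and translate all the $V^\pm_{e,i}$ to have minimum $0$. By \eqref{crude}, the sum of all their means is at most $GD$. Each $V^\pm_{e,i}$ occurs for $|V^\pm_{e,i}|$ values of $e$, so its maximum is at most $GD$. Therefore $|s_e-s_{e'}|,|t_e-t_{e'}|\leq G^2D$ whenever $e\equiv e'$ modulo some $g_i$. For arbitrary $e,e'\in U$, compare both with an element of $U$ that is congruent to $e$ mod $g_1$ and to $e'$ mod $g_2$.
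\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ends} gives $K\leq GD\leq S^4/16$. The members of $\mathcal F$ with $|U|=1$ show that $K_n\geq D>0$. Increasing $N$ by $1$ adds $|U|$ elements and preserves $\delta$, so some set of size $n$ has $\delta=K_n$.

Conversely, let $A$ be reduced, with $|A|=n$ and $\delta(A)\geq0$. By Theorem \ref{inverse}, there is an interval $J$ of length at least $n/S^{O(1)}$ on which $A$ contains every integer with residue in $U$. The numbers of elements that the various $P_e$ have above $J$ differ by at most $S^{O(1)}$. Let $N^+$ be the largest of these numbers, and define $N^-$ similarly below $J$. Delete the top $N^+$ and the bottom $N^-$ elements of every $P_e$. What remains is a set $A^0$ which, after translation by a multiple of $G$, is as in Lemma \ref{ends} with $R=S^{O(1)}$.

We show that $\delta(A)\leq\delta(A^0)$. Start from $\sum\lambda_i\cdot B_i$ with every $B_i=A^0$, and restore the deleted elements in steps. In one step we choose $i$ and add to $B_i$ the next larger element of every $P_e$, or else the next smaller element of every $P_e$. The sumset always contains $\Lambda(A^0)$, so it meets at least $|\lambda_i||U|$ classes mod $\lambda_iG$. In each such class take its extreme element in the relevant direction, and write it as $\lambda_ib+x$ with $b\in B_i$ and $x\in\sum_{j\neq i}\lambda_j\cdot B_j$. Replacing $b$ by the new element of the same $P_e$ gives a sum in the same class, beyond that extreme element. So the step adds at least $|\lambda_i||U|$ sums. In total,
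$$|\Lambda(A)|\geq|\Lambda(A^0)|+S(N^++N^-)|U|=|\Lambda(A^0)|+S(|A|-|A^0|).$$

In particular $\delta(A^0)\geq0$. Since $2G^2D+G\leq S^6$, Lemma \ref{ends} lets us move the $s_e$ by a common multiple of $G$, and the $t_e$ by another, into $[0,S^6]$. These moves and the change to $N=2S^6$ preserve both \eqref{formula} and the size modulo $|U|$. Hence $\delta(A)\leq\delta(A^0)\leq K_n$. For sets below the threshold, the last assertion of the theorem follows from $\delta(A)\leq S|A|$.
\end{proof}

\section{Proof of Theorem \ref{explicit}}

In case (i) we have $G=1$. The members of $\mathcal F$ are intervals, and \eqref{formula} equals $D$.

In case (ii) we have $G=g_1=g$ and $\gamma=0$. Let $a=|U|$. Then $V^\pm_{e,1}$ is a point, and for $i\geq2$ the set $V^\pm_{e,i}$ is a translate of a set of $a$ multiples of $\lambda_i/g$. By \eqref{crude},
$$\delta\leq a\Big(S-1-(a-1)\frac{S-1}g\Big)=\frac{S-1}g\,a(g+1-a).$$
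Equality holds when the $s_e=t_e$ run over $\{0,\ldots,a-1\}$. Maximizing over $a$ proves (ii).

For (iii) we may assume that $p<q$, since $p=q=1$ is covered by (i). Here $g_1=q$ and $g_2=p$. Let $a=|U_1|$ and $b=|U_2|$, and put
$$u=q+1-a,\qquad f(a,b)=ab\,(pu-q(b-1)).$$
The claim is that $K=K_0:=\max f$. Let the $s_e=t_e$ run over $p^2\cdot\{0,\ldots,a-1\}+q^2\cdot\{0,\ldots,b-1\}$. The sets $V^\pm_{e,1}$ and $V^\pm_{e,2}$ are then translates of $q\cdot\{0,\ldots,b-1\}$ and $p\cdot\{0,\ldots,a-1\}$. So \eqref{crude} is an equality, and since $D=pq$ we get $\delta=f(a,b)$. Thus $K\geq K_0$.

By \eqref{formula}, it remains to prove that
\begin{equation}\label{goal}
ab\,\Phi(X,Y)\leq K_0
\end{equation}
whenever $X$ consists of $b$ integers distinct mod $p$, and $Y=\{y_1<\ldots<y_a\}$ consists of integers distinct mod $q$. Put $M=X+\Sigma$ and $T=M+Y$. Let $x_1<\ldots<x_p$ and $\mu_1<\ldots<\mu_q$ be the least elements of $M$ in the classes mod $p$ and mod $q$. Let $\tau_1<\ldots<\tau_q$ be the least elements of $T$ in the classes mod $q$. Define
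$$\Psi(u)=p+\frac2u\sum_{j\leq u}\mu_j-\frac2b\sum_{i\leq b}x_i.$$

\begin{lem}\label{kneser}
We have $\Phi(X,Y)\leq\Psi(u)$.
\end{lem}

\begin{proof}
We first show that $\tau_{i+j-1}\leq y_i+\mu_j$ for $i\leq a$ and $j\leq u$. Let $V$ and $V'$ be the sets of residues mod $q$ of $y_1,\ldots,y_i$ and of $\mu_1,\ldots,\mu_j$, and put $z=y_i+\mu_j$. We need $T\cap(-\infty,z]$ to meet at least $i+j-1$ classes mod $q$. It meets those in $V+V'$, so we may assume that $V+V'\neq\Z/q\Z$. Let $\mathcal H$ be the stabilizer of $V+V'$, let $m=|\mathcal H|$, and put $r=|V+\mathcal H|+|V'+\mathcal H|-i-j$. Kneser's theorem \cite[Theorem 5.5]{Ta} states that $|V+V'|\geq|V+\mathcal H|+|V'+\mathcal H|-m=i+j+r-m$.

Some coset $C\subset V+V'$ of $\mathcal H$ has $C+p$ disjoint from $V+V'$. Write $C=C_1+C_2$, where the cosets $C_1$ and $C_2$ meet $V$ and $V'$ respectively. Represent $V\cap C_1$ by elements of $Y+\Sigma$ in $(y_i-q,y_i]$, and $V'\cap C_2$ by elements of $M$ in $(\mu_j-q,\mu_j]$. There are at least $2m-r$ representatives, so they have at least $2m-r-1$ distinct sums. These sums lie in $T\cap(z-2q,z]$ and have residues in $C$, so at most $m$ of them exceed $z-q$. The others are distinct mod $q$. Adding $p<q$ to them gives at least $m-r-1$ further classes met by $T\cap(-\infty,z]$, as required.

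Now take $\xi$ uniform in $[0,1]$. Given $\xi$, let $i-1$ and $j-1$ be independent binomial variables with parameters $(a-1,\xi)$ and $(u-1,\xi)$. By the beta integral, $i$, $j$ and $i+j-1$ are uniform on $\{1,\ldots,a\}$, $\{1,\ldots,u\}$ and $\{1,\ldots,q\}$ respectively. So the mean $\overline\tau$ of the $\tau_l$ is at most $\overline Y+\frac1u\sum_{j\leq u}\mu_j$. Finally, $\Phi=p+2(\overline\tau-\overline X-\overline Y)$ by \eqref{apery}, and $\overline X\geq\frac1b\sum_{i\leq b}x_i$.
\end{proof}

No nonempty proper set of classes mod $q$ is closed under adding $p$. Hence $\mu_{j+1}\leq\mu_j+p$, and it follows that
\begin{equation}\label{step}
\Psi(u+1)\leq\Psi(u)+p.
\end{equation}

\begin{lem}\label{module}
Let $2\leq b<p$. If $u\leq b$, then $\Psi(u)\leq p+u-b$. If $u>b$, then
$$\Psi(u)\leq\max\Big\{pu-q(b-1),\ \frac{9pu}{8b}\Big\}.$$
\end{lem}

\begin{proof}
Let $\rho_r(z)=|M\cap(z-r,z]|$. Then $\rho_p(z)$ counts the $x_i\leq z$, and $\rho_q(z)$ counts the $\mu_j\leq z$. As $\rho_p\leq\rho_q$, we have $\mu_j\leq x_j$. The $x_j$ are distinct integers, so the first claim follows.

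Let $u>b$. Put $\kappa=u/b$, $t=\mu_u$ and $z_i=t-x_i$. Write $z_+=\max(z,0)$ and
$$\Xi(z)=\sum_{j\geq0}(z-jp)_+,\qquad\psi(z)=\Xi(z)-\Xi(z-q).$$
Note that $\psi\geq0$ and $\psi(z)-\psi(z-p)=\min(q,z_+)$. We have
$$\sum_j(t-\mu_j)_+=\sum_{z<t}\rho_q(z)=\sum_{x\in M}\min(q,(t-x)_+)=\sum_{i\leq p}\psi(z_i),$$
and therefore
\begin{equation}\label{Psi}
\frac u2(\Psi(u)-p)=\kappa\sum_{i\leq b}z_i-\sum_{i\leq p}\psi(z_i).
\end{equation}
Let $\omega(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. For $y\geq0$ the function $yz-\Xi(z)$ is largest at $z=p\lfloor y\rfloor$, which gives
\begin{equation}\label{legendre}
yz-\Xi(z)\leq\tfrac p2(y^2-y+\omega(y)).
\end{equation}
Put $\Omega=p\kappa+p\,\omega(\kappa)/\kappa$. Since $\omega(\kappa)\leq\kappa^2/8$ for $\kappa\geq1$, it suffices to prove that $\Psi(u)\leq\max\{pu-q(b-1),\Omega\}$.

\emph{Case 1: $pu\leq qb$.} For $z>q$, replacing $z$ by $z-p$ does not decrease $\kappa z-\psi(z)$. For $z\leq q$ we have $\psi(z)=\Xi(z)$. So \eqref{Psi} and \eqref{legendre} give $\Psi(u)\leq\Omega$.

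\emph{Case 2: $qb<pu<qb+p+q$.} We first note that $z_{b+1}\leq q$. The two sums $\sum_{t-q\leq z<t}\rho_p(z)$ and $\sum_{t-p\leq z<t}\rho_q(z)$ are equal, since both count the pairs $0\leq i<q$, $0\leq j<p$ with $t-1-i-j\in M$. If $z_{b+1}>q$, this would give $q(b+1)\leq p(u-1)$, contrary to assumption.

Split the residues of $x_1,\ldots,x_b$ mod $p$ into maximal progressions of difference $q$, which we call runs. The residue following a run belongs to some $x_i$ with $i>b$, and different runs give different $i$. Consider a run of length $m$, and let $w=z_i\leq q$ for its following index $i$. Since $M+q\subset M$, the element $j$ places before $x_i$ has $z\leq w+jq$ and $z\equiv w+jq\pmod p$. In the present case, replacing $z$ by $z+p$ does not decrease $\kappa z-\psi(z)$. So the run and $x_i$ together contribute to \eqref{Psi} at most
$$\kappa\sum_{j=1}^m(w+jq)-\sum_{j=0}^m\psi(w+jq)=\kappa m(w+mq)-\Xi(w+mq)-\kappa q\binom m2,$$
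where we used $\Xi(w-q)=0$. Applying \eqref{legendre} with $y=\kappa m$ and summing over the runs gives
\begin{equation}\label{runs}
\Psi(u)\leq q+(pu-qb)\sum\frac{m^2}{b^2}+\frac pu\sum\omega(\kappa m).
\end{equation}

We claim that $\omega(\kappa m)\leq\frac{m(b-m)}{b-1}\omega(\kappa)$. By symmetry we may assume that $m\leq b/2$. Let $r\leq b/2$ be the distance from $u$ to the nearest multiple of $b$, so that $b^2\omega(\kappa)=r(b-r)$. The claim is trivial if $rm=0$. If $0<rm\leq b$, then $b^2\omega(\kappa m)=rm(b-rm)$, and the claim reduces to $(r-1)(m-1)\geq0$. If $rm>b$, then its right side is at least $1/4$.

Put $\alpha=\sum m(b-m)/(b(b-1))\in[0,1]$, so that $\sum m^2/b^2=1-\alpha+\alpha/b$. Then \eqref{runs} and the claim give $\Psi(u)\leq(1-\alpha)(pu-q(b-1))+\alpha\Omega$.

\emph{Case 3: $pu\geq qb+p+q$.} Take $u'<u$ with $p\leq pu'-qb<2p$. Case 2 applies to $u'$, and its value of $\Omega$ is at most $q+(pu'-qb)/b+p/4\leq pu'-q(b-1)$. Hence $\Psi(u')\leq pu'-q(b-1)$, and we finish by \eqref{step}.
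\end{proof}

We now prove \eqref{goal}. If $b=1$, then $\Psi(1)=p$, so $\Phi\leq pu$ by Lemma \ref{kneser} and \eqref{step}. If $b=p$, then \eqref{apery} gives
$$\iota(T)\leq\iota(M)+y_1\leq\overline X-\tfrac{p-1}2+\overline Y-\tfrac{a-1}2,$$
so $\Phi\leq u$. In both cases $ab\Phi\leq f(a,1)$. We may therefore assume that $2\leq b<p$.

Suppose that $p\geq4$, and put $Q=q+1$. Choosing $a'$ to be an integer nearest to $((p-1)q+p)/(2p)$, we obtain
$$K_0\geq f(a',2)\geq\frac{(p-1)q\,((p-1)q+2p)}{2p}\geq\frac{(p-1)^2}{2p}Q^2\geq\frac9{32}pQ^2\geq\frac98pau.$$
By Lemmas \ref{kneser} and \ref{module}, this settles the case $u>b$. If $u\leq b$, then $ab\Phi\leq a(p+u)^2/4$, which is at most $\frac98pau$ when $u\geq p/2$. When $u<p/2$, we use that $Q\geq p+2$ and that $(Q-u)/Q^2$ decreases for $Q\geq2u$. With the AM--GM inequality this gives
$$\frac{a(p+u)^2}4\leq\frac{Q^2}{(p+2)^2}\cdot\frac{(p+2-u)(p+u)^2}4\leq\frac{8(p+1)^3}{27(p+2)^2}Q^2\leq\frac{(p-1)^2}{2p}Q^2.$$
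The last step holds for $p=4$, and the ratio of its two sides decreases with $p$.

There remains the case $p=3$, $b=2$. Translate so that $X=\{0,x\}$ with $x>0$, and $y_1=0$. Let $\nu\leq q$ be the least element of $Y\cup\{q\}$ not divisible by $3$. The subset $\{0,x,\nu,x+\nu\}$ of $T$ meets every class mod $3$, so \eqref{apery} gives
$$\Phi\leq q+\tfrac23(\min(x,\nu)+x+\nu)-x-2\overline Y\leq q+\nu-2\overline Y.$$
Suppose that $j\geq1$ elements of $Y$ lie below $\nu$, and let $l=a-j$. These $j$ elements are multiples of $3$. Hence $\nu\geq3j-2$ and $2a\overline Y\geq3j(j-1)+2\nu l+l(l-1)$, so that
$$a\Phi\leq aq+\nu(j-l)-3j(j-1)-l(l-1).$$
If $j\geq l$, then $\nu\leq q$ gives $2a\Phi\leq2j(2q+3-3j)=f(j,2)$. If $j<l$, then $\nu\geq3j-2$ gives $a\Phi\leq a(q+2-a)-(j-1)(l-j)$. Since $q\geq4$, we obtain
$$2a\Phi\leq\tfrac12(q+2)^2\leq\tfrac34q(q+2)\leq\max_{a'}f(a',1).$$
This proves \eqref{goal}, and with it Theorem \ref{explicit}.

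\begin{thebibliography}{99}
\bibitem{Ba} A. Balog and G. Shakan, On the sum of dilations of a set, Acta Arith. 164 (2014), 153--162.
\bibitem{Bu} B. Bukh, Sums of dilates, Combin. Probab. Comput. 17 (2008), 627--639.
\bibitem{Ci} J. Cilleruelo, Y. O. Hamidoune and O. Serra, On sums of dilates, Combin. Probab. Comput. 18 (2009), 871--880.
\bibitem{Si} J. Cilleruelo, M. Silva and C. Vinuesa, A sumset problem, J. Comb. Number Theory 2 (2010).
\bibitem{Co} J. E. Cohen, Y. Iwasa, Gh. Rautu, M. B. Ruskai, E. Seneta and Gh. Zbaganu, Relative entropy under mappings by stochastic matrices, Linear Algebra Appl. 179 (1993), 211--235.
\bibitem{Du} S.-S. Du, H.-Q. Cao and Z.-W. Sun, On a sumset problem for integers, Electron. J. Combin. 21 (2014); arXiv:1011.5438.
\bibitem{Gr} B. Green, F. Manners and T. Tao, Sumsets and entropy revisited, Random Structures Algorithms 66 (2025); arXiv:2306.13403.
\bibitem{Ha} Y. O. Hamidoune and J. Ru\'e, A lower bound for the size of a Minkowski sum of dilates, Combin. Probab. Comput. 20 (2011), 249--256.
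\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, Acta Arith. 70 (1995), 85--91.
\bibitem{Lj} \v Z. Ljuji\'c, A lower bound for the size of a sum of dilates, arXiv:1101.5425.
\bibitem{Sh} G. Shakan, Sum of many dilates, Combin. Probab. Comput. 25 (2016), 460--469.
\bibitem{St} Y. Stanchescu, On addition of two distinct sets of integers, Acta Arith. 75 (1996), 191--194.
\bibitem{Ta} T. Tao and V. Vu, Additive Combinatorics, Cambridge University Press, 2006.
\bibitem{Ya} X.-H. Yan, Sums of several linear transformations, arXiv:2612.05519.
\end{thebibliography}

\end{document}
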